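\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\pagestyle{plain}
\title{Interlacing patterns and cluster structures for Levi actions on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Levi subgroup of a complex semisimple group $G$ act on a Schubert variety in $G/P$, or on a product of flag varieties. We prove that the highest weight vectors in the Cox ring form an upper cluster algebra, with an initial seed computed from a word in the simple reflections. If the word has no \emph{mutable} position, as happens in every spherical case, the seed gives an explicit branching rule for Demazure modules and tensor products. This rule generalizes Gelfand--Tsetlin interlacing. In complexity one we determine all multiplicities and all multiplicity-free modules. The statements and proofs are uniform in the Lie type.
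\end{abstract}

\section{Introduction}

\subsection{Main definition}
Let $G$ be a simply connected complex semisimple group of rank $r$, with Borel subgroup $B=TU$ and Weyl group $W$. Write $s_i,\alpha_i,\varpi_i$ for the simple reflections, simple roots and fundamental weights, and $e_i,f_i$ for the Chevalley generators. A subset $I\subseteq[r]$ gives a Levi subgroup $L_I$, with roots $\Phi_I$, Weyl group $W_I$ and maximal unipotent subgroup $U_I=U\cap L_I$. The \emph{Demazure product} of a word is the Bruhat-largest product of one of its subwords.

Fix $I$ and a word $\bi=(i_1,\dots,i_\ell)$ in $[r]$, not necessarily reduced. Put
\[w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}.\]
Let $y_k\in W_I$ be the Demazure product of those letters among $i_1,\dots,i_k$ that lie in $I$. For $m\le k$, let $\sigma_{m,k}$ be the Demazure product of $(i_{m+1},\dots,i_k)$, and let
\[u_{m,k}=s_{i_m}y_m^{-1}y_k .\]

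\begin{definition}[Solid and mutable positions]
A position $k$ is \emph{solid} if $y_k=y_{k-1}$, and \emph{hollow} otherwise. Let $\Sol$ be the set of solid positions. A solid position $m$ is \emph{mutable} if $u_{m,\ell}\le\sigma_{m,\ell}$ in Bruhat order. Set
\[c(\bi,I)=\#\Sol-\dim\operatorname{span}\{\beta_k:k\in\Sol\}.\]
\end{definition}

For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$. The \emph{Demazure module} $V_w(\lambda)$ is the span of $B\dot wv_\lambda$. Let $\nu_{m,k}(\lambda)$ be the least $n\geq0$ such that $f_{i_m}^{\,n}V_{\sigma_{m,k}}(\lambda)$ contains a vector with nonzero component of weight $u_{m,k}\lambda$. Such an $n$ exists by Proposition~\ref{prop:orders}. For $k$ solid and $m<k$, put
\[E_{mk}=\nu_{m,k-1}(\varpi_{i_k})-\nu_{m,k}(\varpi_{i_k}).\]
In type $A$ these numbers are $0$ or $1$, and are found by comparing subsets (Section~\ref{sec:gl}).

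\begin{definition}[Interlacing patterns]
For $d\in\ZZ^\ell$, $a\in\ZZ^{\Sol}$ and $m\in[\ell]$, let
\[\lo_m(a)=\sum_{k\in\Sol,\ k>m}E_{mk}\,a_k,\qquad
\up_m(a,d)=d_m-\sum_{k\in\Sol,\ k>m}\langle\beta_k,\beta_m^\vee\rangle\,a_k .\]
Call $a$ a \emph{$d$-interlacing pattern} if
\begin{itemize}
\item[(P.1)] $\lo_m(a)\le a_m\le\up_m(a,d)$ for each solid $m$, and
\item[(P.2)] $\lo_m(a)\le\up_m(a,d)$ for each hollow $m$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:GT}
Let $G=SL_3$, $I=\{1\}$ and $\bi=(1,2,1)$. Then $\Sol=\{2,3\}$, no position is mutable, $E_{12}=E_{23}=0$ and $E_{13}=1$. Take a partition $(\lambda_1,\lambda_2,\lambda_3)$ and $d=(\lambda_2-\lambda_3,\lambda_1-\lambda_3,\lambda_1-\lambda_2)$. The conditions reduce to $0\le a_2\le\lambda_2-\lambda_3$ and $0\le a_3\le\lambda_1-\lambda_2$. They say that $(\lambda_2+a_3,\lambda_3+a_2)$ interlaces $\lambda$.
\end{example}

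\subsection{Solid positions and Schubert geometry}
R.~Hodges--A.~Yong \cite{HY} asked which Schubert varieties are \emph{spherical} for $L_I$, that is, have a dense orbit of $TU_I$. They related this to the multiplicity-freeness of Demazure modules. The question was answered for $G/B$ by Y.~Gao--R.~Hodges--A.~Yong \cite{GHY} and M.~Can--P.~Saha \cite{CS}, and for $GL_n/P$ by J.~Min \cite{Min}. Y.~Gao--R.~Hodges \cite{GH} computed, for $G/B$, the \emph{complexity}, which is the least codimension of a $TU_I$-orbit. We take up the problem behind these classifications.

\begin{center}
Which $L_I$-modules occur, and what algebra do their highest weight vectors form?
\end{center}

Let $Z$ be the Bott--Samelson variety of $\bi$, with open cell $Z^\circ\cong\CC^\ell$ and boundary divisors $Z_1,\dots,Z_\ell$. A normal projective $B$-variety $X$ \emph{has word} $\bi$ if there is a $B$-equivariant morphism $Z\to X$ that embeds $Z^\circ$ as an open set. The main example is
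\begin{equation}\label{eq:X}
X=X_w\times G/Q_2\times\cdots\times G/Q_n\qquad(n\ge1),
\end{equation}
where the $Q_j\supseteq B$ are parabolic and $X_w\subseteq G/Q_1$ is a Schubert variety. Here $\bi$ is a concatenation of reduced words for the minimal coset representatives that index the open cells of the factors. Other examples are $Z$ itself and the twisted products $G\times^BX_w$.

The prime divisors in $X- Z^\circ$ are the images $D_m$ of the $Z_m$, for $m$ in some subset $M\subseteq[\ell]$. They form a basis of the class group. We study
\[R(X,I)=\bigoplus_{d\in\ZZ^M}H^0\Bigl(X,\mathcal O\bigl(\textstyle\sum_m d_mD_m\bigr)\Bigr)^{U_I},\]
the algebra of highest weight vectors in the Cox ring. It is graded by $d$ and by $T$-weight. Let $p_m\in R(X,I)$ be the canonical section of $D_m$.

\begin{theorem}[Cluster structure]\label{thm:cluster}
Let $X$ have word $\bi$, and let $I\subseteq[r]$. Then $R(X,I)$ is an upper cluster algebra whose frozen variables are not inverted. Its initial extended cluster consists of the $p_m$ and one element $\bar x_k$ for each solid position $k$. The mutable variables are the $\bar x_k$ with $k$ mutable, and there are at most $c(\bi,I)$ of them. All cluster variables are homogeneous.
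\end{theorem}

The $\bar x_k$ are homogenized prime factors of generalized minors. Their degrees and the exchange matrix are determined by the $E_{mk}$ through (\ref{eq:exponents}) and (\ref{eq:column}) below.

Now let $X$ be as in (\ref{eq:X}), with $X_w$ stable under $L_I$. Let $\lambda_j$ be a dominant character of $Q_j$, and let $\mathcal L$ be the corresponding line bundle on $X$. Then
\[V:=H^0(X,\mathcal L)^*=V_w(\lambda_1)\otimes V(\lambda_2)\otimes\cdots\otimes V(\lambda_n).\]
If the $j$-th block of $\bi$ ends at position $\ell_j$, put
\begin{equation}\label{eq:d}
\mu_0=\sum_j w_{\ell_j}\lambda_j,\qquad d_m=-\sum_{j:\ \ell_j\ge m}\langle w_{\ell_j}\lambda_j,\beta_m^\vee\rangle .
\end{equation}
For a single Demazure module this reads $\mu_0=w\lambda$ and $d_m=-\langle w\lambda,\beta_m^\vee\rangle$. Let $V_I[\mu]$ denote the irreducible $L_I$-module of \emph{lowest} weight $\mu$.

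\begin{theorem}[Interlacing rule]\label{thm:rule}
The $L_I$-module $V$ contains
\[\bigoplus_a V_I\Bigl[\mu_0+\sum_{k\in\Sol}a_k\beta_k\Bigr],\]
where $a$ runs over the $d$-interlacing patterns. If no position is mutable, then $V$ equals this sum. The complexity of $X$ is $c(\bi,I)$, so the rule is exact for every $L_I$-spherical $X$.
\end{theorem}

\begin{theorem}[Complexity one]\label{thm:one}
Suppose in addition that $c(\bi,I)=1$, and write $R=R(X,I)$. Up to scalars and order, there is a unique pair $F_+,F_-$ of coprime monomials in the frozen variables whose ratio generates the group of Laurent monomials of degree zero in the initial extended cluster. Let $\delta$ be their common degree, and let $\Gamma$ be the set of degrees that occur in $R$.
\begin{itemize}
\item[(i)] $R$ is a polynomial ring, or has the single relation $xx'=F_++F_-$.
\item[(ii)] $\dim R_\gamma=\#\{j\ge0:\gamma-j\delta\in\Gamma\}$ for every degree $\gamma$.
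\item[(iii)] $V$ is $L_I$-multiplicity-free if and only if the divisor class of $\mathcal L$, minus that of $F_+$, is not effective.
\end{itemize}
\end{theorem}

Positive rules for these multiplicities are known from paths and canonical bases \cite{LLM,BZ}. Explicit decompositions and presentations have been obtained family by family. R.~Hodges--V.~Lakshmibai \cite{HL} treat Schubert varieties in Grassmannians. P.~Littelmann \cite{Lit}, D.~Panyushev \cite{Pan}, E.~Ponomareva \cite{Pon} and R.~Avdeev--A.~Petukhov \cite{AP} treat flag varieties and double flag varieties of small complexity. The general shape of (i) and (ii) is familiar from that work and from \cite{Tim}. Our results supply the generators, their degrees and the relation, for all Schubert varieties at once.

The closest results to Theorem~\ref{thm:cluster} concern flag varieties. C.~Geiss--B.~Leclerc--J.~Schr\"oer \cite{GLS} and L.~Francone \cite{Fr2} study the case $X=G/P$, $I=\emptyset$. J.~Fei \cite{Fei1,Fei2} and L.~Francone \cite{Fr1} obtain upper cluster structures on Levi branching and tensor product algebras of complete flags, and \cite{Fei1} includes some partial flags in type $A$.

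We show in Section~\ref{sec:proofs} that inverting the frozen variables of $R(X,I)$ gives the coordinate ring of an open extended Richardson variety times a torus. Cluster structures on such varieties go back to B.~Leclerc \cite{Lec} and were constructed in \cite{CGGLSS,GLSB}. We do not use these theorems, but we do borrow the torus chart of V.~Deodhar and R.~Marsh--K.~Rietsch \cite{Deo,MR}, and the idea of \cite{GLSB} of taking the primes along its boundary as cluster variables. The element $y_\ell$ comes from the parabolic map of S.~Billey--C.~K.~Fan--J.~Losonczy \cite{BFL}.

We do not claim that the cluster variables generate $R(X,I)$. In complexity at least two, the classification of the individual multiplicity-free modules $V$ is not settled here.

\subsection{Summary of the remainder of this paper}
Sections~\ref{sec:basic} and~\ref{sec:gl} illustrate the theorems. The proofs have three steps.
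\begin{itemize}
\item[(I)] Proposition~\ref{prop:chart} gives coordinates for the $U_I$-invariants on $Z^\circ$, one for each solid position. They are log-canonical for the standard Poisson bracket.
\item[(II)] Proposition~\ref{prop:orders} computes their zeros and poles. These produce the inequalities (P.1) and (P.2).
\item[(III)] Proposition~\ref{prop:poisson} derives exchange relations from the regularity of the bracket.
\end{itemize}
Section~\ref{sec:proofs} combines the three.

\section{Basic properties and more examples}\label{sec:basic}

The solid positions, the mutable positions and $c(\bi,I)$ depend only on the Coxeter system. In particular, they agree in types $B_r$ and $C_r$.

\begin{example}[Complete flags]
Let $X_w\subseteq G/B$ be $L_I$-stable. Write $w=w_0(I)v$, where $w_0(I)$ is the longest element of $W_I$ and lengths add. Choose $\bi$ to begin with a reduced word of $w_0(I)$. The solid positions are then the letters of $v$. Their roots are independent exactly when these letters are distinct. This is the criterion of \cite{GHY,CS}.
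\end{example}

\begin{example}[Rank two]
Let $G$ be simple of rank two, $w=s_1s_2s_1$ and $I=\{1\}$. The $E_{mk}$ are as in Example~\ref{ex:GT}. Put $h=-\langle\alpha_1,\alpha_2^\vee\rangle$ and $h'=-\langle\alpha_2,\alpha_1^\vee\rangle$. For $\lambda=l_1\varpi_1+l_2\varpi_2$, substitute $n_1=l_1-a_3$ and $n_2=l_2+hn_1-a_2$. Theorem~\ref{thm:rule} says that the $L_I$-highest weights of $V_w(\lambda)$ are the $\lambda-n_1\alpha_1-n_2\alpha_2$ with
\[0\le n_1\le l_1,\qquad n_1/h'\le n_2\le l_2+hn_1 .\]
\end{example}

\begin{example}[Clebsch--Gordan]
Let $G=SL_2$, $I=\{1\}$ and $V=V(l)\otimes V(l')$. The word is $(1,1)$, with $\Sol=\{2\}$, $E_{12}=1$ and $d=(l-l',l')$. The patterns are the $a_2$ with $\max(0,l'-l)\le a_2\le l'$, and the lowest weights are $l'-l-2a_2$. With three factors, position $2$ becomes mutable, and its exchange relation is the three-term Pl\"ucker relation.
\end{example}

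\begin{example}[An exact rule that is not spherical]
Let $X$ be the variety of point-plane flags in $\mathbb P^3$, with $I=\{2\}$ and $\bi=(1,2,3,2,1)$. Then $\Sol=\{1,3,4,5\}$ and $\beta_3=\beta_1+\beta_5$, so the complexity is one. No position is mutable. Hence $R(X,I)$ is a polynomial ring in six variables, and the interlacing rule is exact.
\end{example}

\section{The general linear group}\label{sec:gl}

An extremal weight $u\lambda$ occurs in $V_\sigma(\lambda)$ if and only if $u\le\sigma$ modulo the stabilizer of $\lambda$. Therefore
\begin{equation}\label{eq:nuzero}
\nu_{m,k}(\lambda)=0\iff u_{m,k}\le\sigma_{m,k}\ \text{ modulo the stabilizer of }\lambda .
\end{equation}
In type $A$ every $f_i^2$ vanishes on $V(\varpi_j)$. So $\nu_{m,k}(\varpi_j)$ is $0$ if $u_{m,k}[j]\le\sigma_{m,k}[j]$, comparing the sorted $j$-element sets entrywise, and is $1$ otherwise. Theorem~\ref{thm:rule} then becomes an elementary rule for expanding key polynomials in products of Schur polynomials.

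\begin{example}
Let $w=24531$, $I=\{1,3\}$ and $\bi=(3,1,2,3,4,3)$. This is the non-spherical example of \cite[Section~4]{HY}. Here $\Sol=\{3,4,5,6\}$ and $\beta_5=\beta_4+\beta_6$. Only position $4$ is mutable. In terms of a basis $\epsilon_1,\dots,\epsilon_5$, the cell consists of the flags spanned by
\[\epsilon_2+a\epsilon_1,\quad \epsilon_4+b\epsilon_3+c\epsilon_1,\quad \epsilon_5+h\epsilon_3+f\epsilon_1,\quad \epsilon_3+g\epsilon_1,\quad \epsilon_1 .\]
The group $U_I$ translates $a$ and $b$. Up to sign, $\bar x_3,\dots,\bar x_6$ homogenize $c,\ g,\ f-gh,\ f$. We have $M=\{1,2,4,6\}$, corresponding to the Schubert divisors $23541$, $14532$, $24513$, $24351$. After adjusting signs, the exchange relation is
\[\bar x_4\,\bar x_4'=\bar x_6\,p_4+\bar x_5\,p_1p_6 ,\]
and its divisor class is $(1,1,1,1)$. A partition $\lambda$ has class
\[(\lambda_2-\lambda_4,\ \lambda_1-\lambda_5,\ \lambda_4-\lambda_5,\ \lambda_3-\lambda_4).\]
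On a Schubert variety the $D_m$ generate the effective classes. So Theorem~\ref{thm:one} shows that $V_w(\lambda)$ is multiplicity-free exactly when $\lambda_3=\lambda_4$ or $\lambda_4=\lambda_5$.

For $\lambda=(5,4,3,2,1)$ the difference of the two classes is $(1,3,0,0)$. Its highest weight vectors are $p_1p_2^3$ and $\bar x_3p_2^2$. They account for the terms $2s_{(5,2),(4,2),(2)}$ and $2s_{(5,3),(3,2),(2)}$ in the expansion of the key polynomial $\kappa_{1,5,2,4,3}$ in \cite{HY}.
\end{example}

\section{Highest weight vectors}

\subsection{The Bott--Samelson cell}
See \cite{BK} for background. Let $P_i=B\cup Bs_iB$ and $\widetilde Z=P_{i_1}\times\cdots\times P_{i_\ell}$. Then $Z$ is the quotient of $\widetilde Z$ by the action
\[(g_1,\dots,g_\ell)\mapsto(g_1b_1,\ b_1^{-1}g_2b_2,\ \dots,\ b_{\ell-1}^{-1}g_\ell b_\ell)\]
of $B^\ell$, and $Z_m=\{g_m\in B\}$. The cell $Z^\circ$ is the image of $\widetilde Z^\circ=\prod_kBs_{i_k}B$. It has coordinates $z_1,\dots,z_\ell$, given by the section $g_k=\exp(z_ke_{i_k})\dot s_{i_k}$. We normalize so that $\dot s_iv_{\varpi_i}=f_iv_{\varpi_i}$.

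Let $A_k=\CC[z_1,\dots,z_k]$. This is the ring of functions on the cell of $(i_1,\dots,i_k)$, so it is $B$-stable. Put $S_k=A_k^{U_I}$, $A=A_\ell$ and $S=S_\ell$. Since $U_I$ is connected and has no characters, every factor in $A$ of a nonzero element of $S$ lies in $S$. In particular $S$ is factorial. We say that $\varphi$ has \emph{weight} $\beta$ if $\varphi(tx)=\beta(t)\varphi(x)$ for $t\in T$.

For $g\in Bs_iB$ define $\theta(g)\in T$ by $g\in U\dot s_i\theta(g)U$. On $\widetilde Z^\circ$ put
\[\tau_k^\lambda(g)=\prod_{m\le k}\theta(g_m)^{s_{i_{m+1}}\cdots s_{i_k}\lambda}.\]
This function equals $1$ on the section and transforms under $B^\ell$ by $\lambda(b_k)$. It has weight $w_k\lambda$ and is $U\times U$-invariant in each factor. Since $\theta(\exp(\varepsilon f_i))=\alpha_i^\vee(\varepsilon)$,
\begin{equation}\label{eq:tau}
\ord_{Z_m}\tau_k^\lambda=-\langle w_k\lambda,\beta_m^\vee\rangle\qquad(m\le k).
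\end{equation}

For each extremal weight $\mu$ of $V(\lambda)$, fix a nonzero functional $\xi_\mu$ that kills the other weight spaces. Define
\[q_k^\lambda(g)=\xi_{y_k\lambda}(g_1\cdots g_kv_\lambda),\qquad \Delta_k^\lambda=q_k^\lambda/\tau_k^\lambda\in A_k .\]
If $y\in W_I$ and $\alpha$ is a positive root outside $\Phi_I$, then $y\lambda+\alpha$ is not a weight of $V(\lambda)$. Thus
\begin{equation}\label{eq:radical}
\xi_{y\lambda}\text{ is invariant under the unipotent radical }R_u(P_I^-)
\end{equation}
of the opposite parabolic $P_I^-$. The \emph{top} of a $T$-stable subspace of $V(\lambda)$ is its part with weights in $\lambda+\ZZ\Phi_I$.

\begin{lemma}\label{lem:minors}
The span of $P_{i_1}\cdots P_{i_k}v_\lambda$ has top $V_{y_k}(\lambda)$. The function $q_k^\lambda$ is nonzero and $U_I$-invariant on $\widetilde Z$, and $\Delta_k^\lambda\in S_k$ has weight $y_k\lambda-w_k\lambda$. If $k$ is solid and $\varpi=\varpi_{i_k}$, then
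\[\Delta_k^\varpi\in z_k\Delta_{k-1}^\varpi+A_{k-1}.\]
\end{lemma}

\begin{proof}
The span is the Demazure module of the Demazure product of $(i_1,\dots,i_k)$. It is also spanned by the vectors $f_{i_1}^{n_1}\cdots f_{i_k}^{n_k}v_\lambda$. Such a vector lies in the top only if it uses no letter outside $I$, so the top is $V_{y_k}(\lambda)$. This module contains the weight $y_k\lambda$, so $q_k^\lambda\neq0$. It does not contain $y_k\lambda-\alpha$ for a positive root $\alpha\in\Phi_I$, so $q_k^\lambda$ is $U_I$-invariant. The last assertion follows from $y_k=y_{k-1}$ and $\exp(ze_i)\dot s_iv_{\varpi_i}=zv_{\varpi_i}+f_iv_{\varpi_i}$.
\end{proof}

\subsection{The bracket}
Fix an invariant form $(\cdot,\cdot)$ on $\mathfrak g$ that is rational and positive definite on the weight lattice. Let
\[\sum_a\zeta_a\otimes\eta_a=\tfrac12\sum_ih_i\otimes h_i+\sum_{\alpha>0}f_\alpha\otimes e_\alpha ,\]
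where the $h_i$ are an orthonormal basis of $\mathfrak t$ and $(e_\alpha,f_\alpha)=1$. Note that every $\eta_a$ lies in $\mathfrak b$. The standard Poisson bracket on $G^\ell$ is
\begin{equation}\label{eq:sklyanin}
\{\psi,\psi'\}=\sum_{j=1}^\ell\sum_a\bigl(\zeta_{a,j}^L\psi\cdot\eta_{a,j}^L\psi'-\zeta_{a,j}^R\psi\cdot\eta_{a,j}^R\psi'\bigr).
\end{equation}
Here $\zeta_j^L$ and $\zeta_j^R$ differentiate along left and right multiplication of the $j$-th factor. We use the following facts from J.-H.~Lu--V.~Mouquin \cite[Sections~1.2--1.3 and Theorem~1.1]{LM}.
\begin{itemize}
\item[(F.1)] The subvarieties $\widetilde Z$ and $\widetilde Z^\circ$ are Poisson, and the bracket descends to $Z$. Each $Z_m$ is a Poisson subvariety.
\item[(F.2)] For $y\in W$, the locus $\{g\in Z^\circ:g_1\cdots g_\ell\in B^-yB\}$, if nonempty, is a smooth Poisson subvariety. It is the union of the $T$-translates of a single symplectic leaf.
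\end{itemize}

\begin{lemma}\label{lem:bracket}
If $\varphi\in S_k$ has weight $\beta$, then
$\{\Delta_k^\lambda,\varphi\}=\tfrac12(y_k\lambda+w_k\lambda,\beta)\,\Delta_k^\lambda\varphi$.
\end{lemma}

\begin{proof}
Apply (\ref{eq:sklyanin}) on $\widetilde Z^\circ$. The second argument is differentiated only in directions tangent to $\widetilde Z^\circ$, and only $j\le k$ contributes. Write $q=q_k^\lambda$ and $\tau=\tau_k^\lambda$.

For $j<k$ we have $\zeta_j^Rq=\zeta_{j+1}^Lq$ for $\zeta\in\mathfrak g$, and $\eta_j^R\varphi=\eta_{j+1}^L\varphi$ for $\eta\in\mathfrak b$. Also $\eta_k^R\varphi=0$. So the sum telescopes:
\[\{q,\varphi\}=\sum_a\zeta_{a,1}^Lq\cdot\eta_{a,1}^L\varphi .\]
The term of a root $\alpha\in\Phi_I$ vanishes because $\varphi$ is $U_I$-invariant. The term of any other root vanishes by (\ref{eq:radical}). Hence $\{q,\varphi\}=\frac12(y_k\lambda,\beta)q\varphi$.

In $\{\varphi,\tau\}$ every root term vanishes, since $\tau$ is $U\times U$-invariant in each factor. The Cartan terms telescope in the same way, to $\frac12(\beta,w_k\lambda)\varphi\tau$. Now use $\Delta_k^\lambda=q/\tau$.
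\end{proof}

\subsection{Coordinates}
Let $k$ be solid and $\varpi=\varpi_{i_k}$. Put
\[t_k=\Delta_k^\varpi/\Delta_{k-1}^\varpi ,\]
which has weight $\beta_k$. By Lemma~\ref{lem:minors}, $\Delta_k^\varpi$ has degree one in $z_k$. Let $x_k\in S_k$ be its unique irreducible factor that involves $z_k$. By Lemma~\ref{lem:bracket} and $w_k\varpi-w_{k-1}\varpi=-\beta_k$,
\begin{equation}\label{eq:tt}
\{t_k,t_j\}=-\tfrac12(\beta_k,\beta_j)\,t_kt_j\qquad(j<k).
\end{equation}

\begin{lemma}\label{lem:nondeg}
A nonconstant Laurent monomial $t^a$ of weight zero does not Poisson commute with the last variable occurring in it.
\end{lemma}

\begin{proof}
Let $t_k$ be that variable. Then $\sum_{j<k}a_j\beta_j=-a_k\beta_k$, so (\ref{eq:tt}) gives $\{t_k,t^a\}=\frac12a_k(\beta_k,\beta_k)t_kt^a\neq0$.
\end{proof}

\begin{proposition}\label{prop:chart}
Let $j$ range over the solid positions $\le k$.
\begin{itemize}
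\item[(a)] Up to a scalar, $x_j$ is $t_j$ times a Laurent monomial in the earlier $x$'s.
\item[(b)] The $x_j$ are algebraically independent, and $S_k[x_j^{-1}]=\CC[x_j^{\pm1}]=\CC[t_j^{\pm1}]$.
\item[(c)] Each $\Delta_k^\lambda$ is a scalar multiple of a monomial in the $x_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Induct on $k$, the case $k=0$ being trivial.

Suppose $k$ is solid. By (c) for $k-1$, the leading coefficient $\Delta_{k-1}^\varpi$ of $\Delta_k^\varpi$ is a monomial in the earlier $x$'s. So is its factor $\Delta_k^\varpi/x_k$, and (a) follows. After the earlier $x$'s are inverted, $A_k$ is a polynomial ring over $A_{k-1}$ in the invariant $t_k$. Taking invariants gives (b).

Suppose $k$ is hollow. The Bott--Samelson variety of $(i_1,\dots,i_k)$ maps $B$-equivariantly to $G/B$, and its image contains $y_kB$. The $U_I$-orbit of $y_kB$ has dimension $\ell(y_k)$, so a generic $U_I$-orbit in the cell has dimension at least $\ell(y_k)$. Hence $S_k$ has transcendence degree at most $k-\ell(y_k)$. This is the number of solid positions before $k$, which is the transcendence degree of $S_{k-1}$. An element of $A_{k-1}[z_k]$ that is algebraic over $A_{k-1}$ lies in $A_{k-1}$. Thus $S_k=S_{k-1}$, and (b) holds.

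In either case, expand $\Delta_k^\lambda$ in the $t_j$. All its monomials have the same weight. By Lemma~\ref{lem:bracket} they are eigenvectors of each operator $t_j^{-1}\{t_j,\cdot\}$, with a common eigenvalue. By Lemma~\ref{lem:nondeg} there is only one monomial. Its exponents in the $x_j$ are nonnegative because it lies in $A$. This proves (c).
\end{proof}

Both $A$ and $\CC[t^{\pm1}]$ are closed under the bracket. Hence so is their intersection $S$.

\subsection{Orders of vanishing}

\begin{proposition}\label{prop:orders}
Let $m\le k$.
\begin{itemize}
\item[(a)] If $m$ is solid, then $\ord_{x_m}\Delta_k^\lambda=\nu_{m,k}(\lambda)$ and $\ord_{Z_m}q_k^\lambda=0$.
\item[(b)] If $m$ is hollow, then $\ord_{Z_m}q_k^\lambda=\nu_{m,k}(\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}
Deleting a solid position does not change $y_k$. So the second claim in (a) is Lemma~\ref{lem:minors} for the shorter word.

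Put $i=i_m$, $y=y_{m-1}$ and $\rho=\sum_j\varpi_j$. Work on the open subset of $\widetilde Z$ where $q_{m-1}^\rho\ne0$. There $g_1\cdots g_{m-1}\in\dot yU^-B$, so
\[g_1\cdots g_{m-1}=u\,n\,\dot y\,b,\qquad u\in U\cap\dot yU^-\dot y^{-1},\quad n\in U^-\cap\dot yU^-\dot y^{-1},\quad b\in B,\]
with factors depending regularly on $g$. Since $y\in W_I$, we have $u\in U_I$.

We claim that $n\in R_u(P_I^-)$. Write $n=n'n''$ with $n'\in R_u(P_I^-)$ and $n''\in L_I\cap U^-$. The top component of $n\dot yv_\rho$ is $n''\dot yv_\rho$. By Lemma~\ref{lem:minors} it lies in $V_y(\rho)$, which has no weight below $y\rho$. So $n''$ fixes $\dot yv_\rho$. As $\dot y^{-1}n''\dot y\in U^-$, we get $n''=1$.

Use $h=bg_m\in P_i$ as a coordinate in place of $g_m$. By $U_I$-invariance and (\ref{eq:radical}),
\[q_k^\lambda=\xi_{y_k\lambda}(\dot y\,h\,g_{m+1}\cdots g_kv_\lambda).\]
The divisor $Z_m$ is $\{h\in B\}$. If $m$ is solid, the formula with $k=m$ shows that $q_m^{\varpi_i}$ vanishes exactly on $\{h\in\dot s_iB\}$. That irreducible divisor is therefore $\{x_m=0\}$.

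Let $x=1$ if $m$ is hollow, and $x=s_i$ if $m$ is solid. In both cases $x^{-1}y^{-1}y_k=u_{m,k}$. Near the divisor $\{h\in\dot xB\}$ we can write $h=\dot x\exp(\varepsilon f_i)b'$, where $\varepsilon$ is a local equation and $b'\in B$. Up to a nonzero scalar,
\[q_k^\lambda=\sum_{j\geq0}\frac{\varepsilon^j}{j!}\,\xi_{u_{m,k}\lambda}\bigl(f_i^{\,j}\,b'g_{m+1}\cdots g_kv_\lambda\bigr).\]
The vectors $b'g_{m+1}\cdots g_kv_\lambda$ span $V_{\sigma_{m,k}}(\lambda)$. So the order of vanishing is $\nu_{m,k}(\lambda)$. This proves (b), and it proves (a) because $\tau_k^\lambda$ is a unit on $\widetilde Z^\circ$.
\end{proof}

For $k<m$ the function $\Delta_k^\lambda$ has order zero along $Z_m$ and $\{x_m=0\}$. Apply Proposition~\ref{prop:orders} and (\ref{eq:tau}) to the numerator and denominator of each $t_k$. For $a\in\ZZ^{\Sol}$ and $d\in\ZZ^\ell$ we obtain
\begin{equation}\label{eq:exponents}
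\begin{aligned}
\ord_{x_m}t^a&=a_m-\lo_m(a)&&(m\text{ solid}),\\
d_m+\ord_{Z_m}t^a&=\up_m(a,d)-a_m&&(m\text{ solid}),\\
d_m+\ord_{Z_m}t^a&=\up_m(a,d)-\lo_m(a)&&(m\text{ hollow}).
\end{aligned}
\end{equation}

\section{Poisson algebras}

We follow A.~Berenstein--S.~Fomin--A.~Zelevinsky \cite{BFZ}. A seed consists of variables $x_1,\dots,x_N$, some mutable and the rest frozen, and a column $b_k\in\ZZ^N$ for each mutable $k$. The mutable rows must form a skew-symmetrizable matrix. The exchange relation at $k$ is $x_kx_k'=x^{b_k^+}+x^{b_k^-}$, where $b^\pm$ are the positive and negative parts of $b$.

The upper cluster algebra $\mathcal U$ is the intersection of the Laurent rings of all seeds in the mutation class. Its version $\overline{\mathcal U}$ \emph{with frozen variables not inverted} consists of the elements that are, in every seed, polynomial in the frozen variables. If the $b_k$ are linearly independent, then by \cite[Corollary~1.9 and Lemma~4.1]{BFZ},
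\begin{equation}\label{eq:BFZ}
\mathcal U=\CC[x^{\pm1}]\cap\bigcap_{k\text{ mutable}}\CC[x_j^{\pm1}:j\ne k][x_k,x_k'].
\end{equation}

Compatible Poisson brackets were introduced by M.~Gekhtman--M.~Shapiro--A.~Vainshtein \cite{GSV}. K.~Goodearl--M.~Yakimov \cite{GY} construct seeds from prime elements of Poisson polynomial rings. The next criterion follows their approach, in a form that applies to rings of invariants.

\begin{proposition}\label{prop:poisson}
Let $R$ be a factorial Poisson algebra over $\CC$, graded as an algebra by a lattice. Let $x_1,\dots,x_N$ be pairwise non-associate homogeneous primes such that $R[x^{-1}]$ is the Laurent polynomial ring in the $x_j$. Assume that
\begin{itemize}
\item $\{x^a,x^{a'}\}=\Omega(a,a')x^{a+a'}$ for a rational skew-symmetric form $\Omega$, and
\item no $a\ne0$ has both $\deg x^a=0$ and $\Omega(a,\cdot)=0$.
\end{itemize}
Call $k$ frozen if $\{x_k,R\}\subseteq x_kR$, and mutable otherwise. Let $\mathbf e_j$ be the standard basis of $\ZZ^N$. For each mutable $k$ there is a unique primitive $b_k\in\ZZ^N$ with $k$-th entry zero such that
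\begin{equation}\label{eq:column}
\deg x^{b_k}=0,\qquad\Omega(b_k,\mathbf e_j)=0\ \ (j\ne k),\qquad\Omega(b_k,\mathbf e_k)>0 .
\end{equation}
The $b_k$ are linearly independent. After rescaling the $x_j$, these data form a seed and $R=\overline{\mathcal U}$.
\end{proposition}

\begin{proof}
Fix $k$, and put
\[K=\CC[x_j^{\pm1}:j\ne k],\qquad R_k=R[x_j^{-1}:j\ne k],\qquad J=K\cap x_kR_k .\]
Then $R_k\subseteq K[x_k^{\pm1}]$, and $J$ is a graded prime ideal of $K$.

\smallskip\noindent\emph{Case 1: $J=0$.} If an element of $R_k$ had lowest term $Fx_k^{-j}$ with $j>0$, then $F$ would lie in $J$. So $R_k=K[x_k]$. It follows that $\{x_k,R\}\subseteq R\cap x_kR_k=x_kR$, and $k$ is frozen.

\smallskip\noindent\emph{Case 2: $J\ne0$.} For $j\ne k$, the derivation $x_j^{-1}\{x_j,\cdot\}$ preserves $K$ and $x_kR_k$, hence $J$. It is diagonal on monomials. Therefore $J$ is generated by its intersection with the span of the $x^a$ for $a$ in the lattice
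\[\Lambda=\{a:\ a_k=0,\ \deg x^a=0,\ \Omega(a,\mathbf e_j)=0\text{ for }j\ne k\}.\]
By hypothesis $\Omega(\cdot,\mathbf e_k)$ is injective on $\Lambda$. As $J\neq0$, the lattice $\Lambda$ has rank one. It has a unique generator $b_k$ with $\Omega(b_k,\mathbf e_k)>0$, and $b_k$ is primitive. Since $J$ is prime, $J=(x^{b_k}-\kappa_k)K$ for some $\kappa_k\in\CC^*$.

Let $g=(x^{b_k}-\kappa_k)/x_k\in R_k$. Then
\[\{g,x_k\}=\Omega(b_k,\mathbf e_k)\,x^{b_k}\]
is a unit of $R_k$, so $k$ is mutable. The derivation $\{\cdot,x_k\}$ descends to the domain $R_k/x_kR_k$. There it kills $K/J$ but does not kill $g$. Hence $g$ is transcendental over $K/J$.

Let $R'=K[x_k,g]$. Modulo $x_kR'$, an element of $R'$ is a polynomial in $g$ over $K$. If the element lies in $x_kR_k$, then all the coefficients lie in $J=x_kgK$. Thus $R'\cap x_kR_k=x_kR'$. Since $R_k\subseteq R'[x_k^{-1}]$, we conclude that $R_k=K[x_k,g]$.

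\smallskip
By (\ref{eq:column}) the $b_k$ are linearly independent. So we may rescale the $x_j$ to make every $\kappa_k$ equal to $-1$. Then $R_k=K[x_k,x_k']$ for each mutable $k$. For mutable $j$ and $k$,
\[\Omega(b_k,\mathbf e_k)\,(b_j)_k=\Omega(b_k,b_j)=-\Omega(b_j,\mathbf e_j)\,(b_k)_j ,\]
so we have a seed. Since $R$ is factorial, (\ref{eq:BFZ}) shows that $\mathcal U$ is the localization of $R$ at the frozen variables.

Finally let $x_f$ be frozen. By Case 1, the valuation of the prime $x_f$ of $R$ is the $x_f$-adic order in the initial seed. This order is the same in every seed. Indeed, the rings $\CC[\text{frozen}][\text{mutable}^{\pm1}]$ of two adjacent seeds agree once the exchange binomial is inverted, and $x_f$ does not divide that binomial. So an element of $\mathcal U$ lies in $R$ exactly when it lies in $\overline{\mathcal U}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

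We first match the two meanings of the word mutable.

\begin{lemma}\label{lem:frozen}
A solid position $m$ is not mutable if and only if $\{x_m,S\}\subseteq x_mS$.
\end{lemma}

\begin{proof}
Put $\Delta=\Delta_\ell^\rho$ and $y=y_\ell$. By Proposition~\ref{prop:orders} and (\ref{eq:nuzero}), $m$ is not mutable if and only if $x_m$ divides $\Delta$.

Lemma~\ref{lem:bracket} gives $\{\Delta,S\}\subseteq\Delta S$. By the Leibniz rule, every prime factor of $\Delta$ has the same property. This proves one direction.

For the converse, let $O\subseteq Z^\circ$ be the open set $\Delta\ne0$. It is the preimage of $\dot yB^-B/B$ under $g\mapsto g_1\cdots g_\ell B$. Let $U(y)=U\cap\dot yU^-\dot y^{-1}\subseteq U_I$. The action map $U(y)\times B^-yB/B\to\dot yB^-B/B$ is an isomorphism. Hence $O\cong U(y)\times Y$, where $Y$ is the variety in (F.2).

Since $S$ has transcendence degree $\ell-\ell(y)$, no $U_I$-orbit has dimension greater than $\ell(y)=\dim U(y)$. So each $U(y)$-orbit in $O$ is dense in a $U_I$-orbit, and the two groups have the same invariants on $O$. Restriction is therefore an isomorphism of Poisson algebras
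\[S[\Delta^{-1}]\cong\CC[Y].\]
Suppose $\{x_m,S\}\subseteq x_mS$ and $x_m$ does not divide $\Delta$. Then $x_m$ generates a nonzero proper $T$-stable Poisson ideal of $\CC[Y]$. Its zero set is a nonempty proper $T$-stable union of symplectic leaves. This contradicts (F.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
The morphism $Z\to X$ is proper and birational, and $X$ is normal. So $\ord_{D_m}=\ord_{Z_m}$ for $m\in M$. Thus $R=R(X,I)$ is the subring of $S[p_m^{\pm1}:m\in M]$ spanned by the elements $\varphi p^d$ with
\[d_m+\ord_{Z_m}\varphi\ge0\qquad(m\in M).\]
The left-hand sides extend to discrete valuations $\mathrm{val}_m$ of $S[p^{\pm1}]$, and $\mathrm{val}_m(p_{m'})$ is $1$ if $m=m'$ and $0$ otherwise. Hence each $p_m$ is prime in $R$, and $R[p^{-1}]=S[p^{\pm1}]$. Every nonzero element of $R$ is a monomial in the $p_m$ times an element on which all the $\mathrm{val}_m$ vanish. It follows that $R$ is factorial and that
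\[\bar x_k=x_k\prod_{m\in M}p_m^{-\ord_{Z_m}x_k}\]
is prime in $R$. By Proposition~\ref{prop:chart}, inverting the $\bar x_k$ and the $p_m$ gives the Laurent ring in these elements. The exponents of $t^ap^d$ with respect to them are given by (\ref{eq:exponents}).

Extend the bracket to $S[p^{\pm1}]$ by making the $p_m$ central. Since $Z_m$ is a Poisson divisor in $Z$,
\[\ord_{Z_m}\{\varphi,\varphi'\}\ge\ord_{Z_m}\varphi+\ord_{Z_m}\varphi'.\]
So $R$ is a Poisson subalgebra. The bracket is log-canonical by (\ref{eq:tt}).

The monomials of degree zero are the $t^a$ with $\sum a_k\beta_k=0$. They form a lattice of rank $c(\bi,I)$, and by Lemma~\ref{lem:nondeg} no nonconstant one is central. Proposition~\ref{prop:poisson} now gives $R=\overline{\mathcal U}$.

The $p_m$ are frozen. Also $\{\bar x_k,R\}\subseteq\bar x_kR$ holds if and only if $\{x_k,S\}\subseteq x_kS$. So Lemma~\ref{lem:frozen} identifies the mutable variables. The columns $b_k$ are independent vectors in the degree zero lattice, so there are at most $c(\bi,I)$ of them. Mutation preserves the property that all columns have degree zero, so every cluster variable is homogeneous.
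\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
The morphism $Z\to X$ sends $g$ to $(g_1\cdots g_{\ell_j}Q_j)_j$, and $H^0(X,\mathcal L)$ is also the space of sections of the pullback of $\mathcal L$ to $Z$. The product $\tau=\prod_j\tau_{\ell_j}^{\lambda_j}$ trivializes this pullback over $Z^\circ$. It is $U$-invariant of weight $\mu_0$. By (\ref{eq:tau}) its divisor is $\sum_md_mZ_m$, with $d$ as in (\ref{eq:d}).

The multiplicity of $V_I[\mu]$ in $V$ is the dimension of the space of $U_I$-invariant functionals supported on the weight $\mu$. These functionals are the sections $\varphi\tau$, where $\varphi\in S$ has weight $\mu-\mu_0$ and satisfies $d_m+\ord_{Z_m}\varphi\ge0$ for all $m$. They form a graded piece of $R(X,I)$.

By (\ref{eq:exponents}), $t^a\tau$ is such a section exactly when $a$ is $d$-interlacing and $\mu=\mu_0+\sum a_k\beta_k$. These sections are linearly independent, which gives the containment. If no position is mutable, Theorem~\ref{thm:cluster} says that $R(X,I)$ is the polynomial ring in the $\bar x_k$ and $p_m$. It is then spanned by monomials $t^ap^d$, and equality holds.

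Since $U_I$ is unipotent and $Z^\circ$ is affine, $\CC(X)^{U_I}$ is the fraction field of $S$, namely $\CC(t_k:k\in\Sol)$. Its $T$-invariant subfield has transcendence degree $c(\bi,I)$. By Rosenlicht's theorem this is the complexity. If it is zero, then no position is mutable, by Theorem~\ref{thm:cluster}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $b$ generate the lattice of exponent vectors of degree zero, and let $F_\pm$ be the monomials with exponents $b^\pm$. Both are nonconstant, because $R_0=\CC$.

If no position is mutable, $R$ is a polynomial ring and its monomials form a basis. Otherwise there is exactly one mutable variable $x$, and its column is $\pm b$. So $F_+$ and $F_-$ involve only frozen variables, and $xx'=F_++F_-$. Let $C$ be the polynomial ring in the frozen variables. An element of $C[x^{\pm1}]$ lies in $C[x'^{\pm1}]$ exactly when its coefficient of $x^{-j}$ is divisible by $(F_++F_-)^j$ for all $j>0$. Hence
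\[R=\bigoplus_{j\ge0}Cx^j\oplus\bigoplus_{j>0}Cx'^j .\]
This proves (i), and again gives a basis of monomials.

The entry of $b$ at $x$ is zero, and $\deg x'=\delta-\deg x$. So two basis elements of the same degree contain the same power of $x$ or of $x'$, and their ratio is a power of $F_+/F_-$. If $R_\gamma\ne0$, its basis is therefore a string
\[HF_-^N,\quad HF_+F_-^{N-1},\quad\dots,\quad HF_+^N ,\]
where $H$ is a basis element. Thus $\gamma-j\delta\in\Gamma$ for $0\le j\le N$. Conversely, if $\gamma-j\delta\in\Gamma$, then multiplying by the monomials of degree $j$ in $F_+,F_-$ gives $j+1$ independent elements of $R_\gamma$. This proves (ii).

By (ii), $V$ has a multiplicity if and only if $R$ has a nonzero element whose divisor class is that of $\mathcal L$ minus that of $F_+$. A class has a nonzero $U_I$-invariant section exactly when it is effective. This proves (iii).
\end{proof}

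\begin{thebibliography}{99}
\bibitem{AP} R.~Avdeev and A.~Petukhov, \emph{Branching rules related to spherical actions on flag varieties}, arXiv:1711.09801.
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).
\bibitem{BFL} S.~Billey, C.~K.~Fan and J.~Losonczy, \emph{The parabolic map}, J. Algebra 214 (1999).
\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem{CS} M.~Can and P.~Saha, \emph{Applications of homogeneous fiber bundles to the Schubert varieties}, Geom. Dedicata 217 (2023).
\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, arXiv:2207.11607.
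\bibitem{Deo} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).
\bibitem{Fei1} J.~Fei, \emph{Cluster algebras and semi-invariant rings II. Projections}, arXiv:1508.05563.
\bibitem{Fei2} J.~Fei, \emph{Tensor product multiplicities via upper cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
\bibitem{Fr1} L.~Francone, \emph{Minimal monomial lifting of cluster algebras and branching problems}, preprint, 2023.
\bibitem{Fr2} L.~Francone, \emph{Cluster structures on Cox rings}, arXiv:2412.04173.
\bibitem{GLSB} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.
\bibitem{GH} Y.~Gao and R.~Hodges, \emph{Orbit structures and complexity in Schubert varieties and Richardson varieties}, preprint, 2024.
\bibitem{GHY} Y.~Gao, R.~Hodges and A.~Yong, \emph{Levi-spherical Schubert varieties}, arXiv:2305.00555.
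\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, arXiv:math/0609138.
\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. 3 (2003).
\bibitem{GY} K.~Goodearl and M.~Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. 290 (2023).
\bibitem{HL} R.~Hodges and V.~Lakshmibai, \emph{Levi subgroup actions on Schubert varieties, induced decompositions of their coordinate rings, and sphericity consequences}, arXiv:1609.09538.
\bibitem{HY} R.~Hodges and A.~Yong, \emph{Coxeter combinatorics and spherical Schubert geometry}, arXiv:2007.09238.
\bibitem{LLM} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002).
\bibitem{Lec} B.~Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. 300 (2016).
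\bibitem{Lit} P.~Littelmann, \emph{On spherical double cones}, J. Algebra 166 (1994).
\bibitem{LM} J.-H.~Lu and V.~Mouquin, \emph{On the $T$-leaves of some Poisson structures on products of flag varieties}, Adv. Math. 306 (2017); arXiv:1511.02559.
\bibitem{MR} R.~Marsh and K.~Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).
\bibitem{Min} J.~Min, \emph{Spherical Schubert varieties in $GL_n/P$}, arXiv:2611.00321.
\bibitem{Pan} D.~Panyushev, \emph{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. 68 (1993).
\bibitem{Pon} E.~Ponomareva, \emph{Invariants of the Cox rings of low-complexity double flag varieties for classical groups}, Trans. Moscow Math. Soc. (2015); see also arXiv:1204.1988.
\bibitem{Tim} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\end{thebibliography}

\end{document}
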